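\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential bases on closed hypersurfaces]{Orthogonal and Riesz bases of exponentials on closed hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bases of exponentials for surface measures. A Keller-type argument shows that if a spectral measure carries the gradient of a compactly supported function, then its spectrum has no large holes. It follows that a compact set of finite $(d-1)$-dimensional measure which separates $\R^d$, $d\ge2$, is never spectral. In particular, the boundary of a polytope or of a convex body is not spectral in any dimension $d\geq 2$. The answer for Riesz bases is different. We construct a Riesz basis of exponentials on every finite union of line segments, hence on the boundary of every polygon, and on the boundary of every zonotope.
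\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mu$ be a nonzero finite Borel measure on $\R^d$ with compact support. Write $\e(t)=e^{2\pi it}$, $e_\la(x)=\e(\la\cdot x)$ and $E(\La)=\{e_\la\}_{\la\in\La}$. We call $\mu$ a \textbf{spectral measure}, and $\La$ a \textbf{spectrum}, if $E(\La)$ is an orthogonal basis of $L^2(\mu)$. The system $E(\La)$ is a \textbf{Riesz basis} if it is the image of an orthonormal basis under a bounded invertible operator. It is a \textbf{frame} if $\sum_{\la}|\ip{f}{e_\la}|^2$ is comparable to $\|f\|^2$, and a \textbf{tight frame} if, for some $A>0$,
\begin{equation}\label{eq:tight}
\sum_{\la\in\La}|\ip{f}{e_\la}|^2=A\|f\|^2,\qquad f\in L^2(\mu).
\end{equation}
An orthogonal basis of exponentials is both a Riesz basis and a tight frame.

For Lebesgue measure on a set, Fuglede \cite{Fug} predicted that spectrality is the same as tiling by translations. This is false in general \cite{Tao}, even in the plane \cite{Zhang}, but Lev and Matolcsi \cite{LM} proved it for convex bodies by means of weak tilings. Singular continuous spectral measures were discovered by Jorgensen and Pedersen \cite{JP}.

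The simplest singular measures in geometry are the \textbf{surface measures} $\sigma_\Sigma=\mathcal H^{d-1}|_\Sigma$. Following a question of Lev \cite{Lev}, Iosevich, Lai, Liu and Wyman \cite{ILLW} showed that a smooth closed convex hypersurface of positive curvature has no frame of exponentials, whereas the boundary of a polytope always has one. Their work left the following problem open.
\begin{quote}
\emph{Does the boundary of a polytope admit an orthogonal basis of exponentials? Does it admit a Riesz basis of exponentials?}
\end{quote}
Unions of two segments were studied as a model case in \cite{LLP,KW,Wu}. The closest earlier result is the following answer to the first question in the plane, due to Kolountzakis and Lai.

\begin{theorem}[\cite{KL}]\label{thm:KL}
The arc-length measure of a closed polygonal line in $\R^2$ is not spectral.
\end{theorem}

Their method, which locates the support of the distribution $\widehat{\delta_\La}$, also applies to certain smooth curves and to the ``plus space'', formed by two perpendicular unit segments with a common midpoint. Concerning the second question, Lai, Liu and Prince \cite{LLP} obtained Riesz bases for some pairs of segments. Lai and Sheynis \cite{LS} showed that the natural periodic candidates fail for the boundary of a square. To our knowledge, the first question has remained open for $d\ge3$, and the second even for the triangle and the square.

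\subsection{Main Results.}
We answer the first question in every dimension, for arbitrary closed hypersurfaces. We answer the second for all polygons, and for zonotopes in every dimension.

Our approach to the first question comes from the Keller theorem for weak tilings of Chen, Fan, Kolountzakis and Lai \cite{CFKL}, whose proof builds on \cite{Kol}. From one tiling identity they derive a second, with kernel $|\widehat{\one_Q}|^2$ for the unit cube $Q$. Since the terms of the new identity have a common sign, a single unit mass restricts the position of all the others. They also disprove spectrality by translating a spectrum until a restriction of this kind conflicts with its density. We follow this plan. The new point is that a spectrum of the \emph{boundary} of $\Omega$ satisfies an identity whose kernel involves $|\widehat{\one_\Omega}|^2$.

We say that $\mu$ \textbf{encloses} a function $w$ if $w\in L^1(\R^d)$ is real-valued, compactly supported and not zero, and its distributional gradient has the form
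\[
\nabla w=v\mu,\qquad v=(v_1,\dots,v_d)\in L^2(\mu;\R^d).
\]
For example, the surface measure on the boundary of a polytope $\Omega$ encloses $\one_\Omega$.

\begin{theorem}[A Keller-type criterion]\label{thm:keller}
Let $d\ge2$. Suppose that $\mu$ encloses $w$ and that $E(\La)$ is a tight frame in $L^2(\mu)$. Then
\begin{equation}\label{eq:balance}
\sum_{\la\in\La}(\la-\xi)\,|\widehat w(\la-\xi)|^2=0\qquad\text{for every }\xi\in\R^d .
\end{equation}
Moreover, there is $R_0$ such that every closed ball of radius $R_0$ meets $\La$.
\end{theorem}

A singular measure cannot have so dense a spectrum. This gives our second general result.

\begin{theorem}\label{thm:ac}
Let $d\ge2$. If $\mu$ encloses a function and admits a tight frame of exponentials, then $\mu$ is absolutely continuous.
\end{theorem}

\noindent\textbf{(i) Orthogonal bases.} Theorem \ref{thm:ac} applies to hypersurfaces without any assumption of flatness, smoothness or convexity.

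\begin{theorem}\label{thm:closed}
Let $d\ge2$, and let $\Sigma\subset\R^d$ be a compact set such that $\mathcal H^{d-1}(\Sigma)<\infty$ and $\R^d\setminus\Sigma$ is disconnected. Then $\sigma_\Sigma$ has no tight frame of exponentials, and so it is not spectral. The same holds for $\rho\,\sigma_\Sigma$ whenever $\rho>0$ and $\rho,1/\rho\in L^1(\sigma_\Sigma)$.
\end{theorem}

Thus the boundary of a polytope, of a convex body, or of a bounded Lipschitz domain is never spectral. In the plane, Theorem \ref{thm:closed} covers every compact set of finite length that contains a Jordan curve.

\begin{remark}
A two-point set separates $\R$ and is spectral, so $d\ge2$ is needed. Separation is needed too. Three faces of a cube in $\R^3$ that share a vertex project along the diagonal onto a regular hexagon, injectively and with constant Jacobian. Their union is therefore spectral.
\end{remark}

\noindent\textbf{(ii) Riesz bases.} The proof of \eqref{eq:balance} uses the exact equality in \eqref{eq:tight}. The next two theorems show that the obstruction disappears for Riesz bases.

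\begin{theorem}\label{thm:segments}
The arc-length measure on any finite union of line segments in $\R^d$ admits a Riesz basis of exponentials.
\end{theorem}

The segments may cross and may form cycles. For $d=1$ this is the theorem of Kozma and Nitzan \cite{KN}, which we use in the proof.

\begin{theorem}\label{thm:zonotope}
The surface measure on the boundary of any $d$-dimensional zonotope in $\R^d$, $d\ge2$, admits a Riesz basis of exponentials. In particular, this holds for the boundary of the cube.
\end{theorem}

Both theorems follow from a reduction to parallel pieces. Let $d\ge 2$, and let $n_1,\dots,n_m\in\R^d$ be pairwise non-parallel unit vectors. For $1\le c\le m$, let $\mathcal A_c$ be a finite nonempty family of hyperplanes orthogonal to $n_c$. Let $Y_c$ be a bounded Borel subset of their union which meets each of them in positive $(d-1)$-dimensional measure. Put
\begin{equation}\label{eq:X}
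X=Y_1\cup\dots\cup Y_m .
\end{equation}
All these sets carry the measure $\mathcal H^{d-1}$, so $L^2(X)=\bigoplus_cL^2(Y_c)$. We call the arrangement \textbf{paired} if, whenever $c\ne c'$, at least two hyperplanes of $\bigcup_{b\ne c}\mathcal A_b$ have their normals in the plane spanned by $n_c$ and $n_{c'}$.

\begin{theorem}\label{thm:glue}
Let $X$ be as in \eqref{eq:X}, and suppose that $m\le2$ or that the arrangement is paired. If every $L^2(Y_c)$ has a Riesz basis of exponentials, then so does $L^2(X)$.
\end{theorem}

Here is the strategy. Call $e_\la\one_{Y_c}$ a \textbf{partial exponential}, and call $e_\la\in L^2(X)$ a \textbf{full exponential}. By assumption, $L^2(X)$ has a Riesz basis of partial exponentials. Replacing one of them by a full exponential creates an error on the other pieces. The error is not small, but it can be placed at arbitrarily high frequencies. At those frequencies we alter finitely many basis elements, so that the error has small coefficients on the elements that still have to be replaced. A Neumann series then finishes the proof.

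\begin{remark}
We do not decide the Riesz basis question for all polytopes when $d\ge3$. The boundary of a tetrahedron, for instance, is not covered by Theorem \ref{thm:glue}.
\end{remark}

Section \ref{S2} contains the proof of Theorem \ref{thm:keller}, and Section \ref{S3} deduces Theorems \ref{thm:ac} and \ref{thm:closed}. Section \ref{S4} constructs the finite families that absorb the errors, and Section \ref{S5} shows how to insert them into a basis. We prove Theorem \ref{thm:glue} in Section \ref{S6}, and Theorems \ref{thm:segments} and \ref{thm:zonotope} in Section \ref{S7}.

\section{A Keller-type criterion for measures that enclose a function}\label{S2}

In this section we prove Theorem \ref{thm:keller}. We use the convention $\widehat\nu(\xi)=\int\e(-\xi\cdot x)\,d\nu(x)$.

\subsection{Tiling identities}
Assume \eqref{eq:tight}. Applying it to $e_\xi f$ and polarizing, we obtain
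\begin{equation}\label{eq:parseval}
\sum_{\eta\in\La-\xi}\widehat{f\mu}(\eta)\,\overline{\widehat{g\mu}(\eta)}=A\int f\overline g\,d\mu,\qquad f,g\in L^2(\mu),\ \xi\in\R^d,
\end{equation}
where the series converges absolutely. The choice $f=g=1$ gives the usual tiling identity
\begin{equation}\label{eq:tiling}
\sum_{\la\in\La}|\widehat\mu(\la-\xi)|^2=A\,\mu(\R^d).
\end{equation}
Since $\widehat\mu$ is continuous and $\widehat\mu(0)>0$, the set $\La$ is nonempty and locally finite. An enclosed function provides two further identities.

\begin{proposition}\label{prop:moments}
Under the assumptions of Theorem \ref{thm:keller}, the series \eqref{eq:balance} converges absolutely to $0$. Furthermore, there is $B<\infty$ such that
\begin{equation}\label{eq:second}
\sum_{\la\in\La}|\la-\xi|^2\,|\widehat w(\la-\xi)|^2=B\qquad\text{for every }\xi\in\R^d.
\end{equation}
\end{proposition}

\begin{proof}
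We have $\widehat{v_j\mu}(\eta)=2\pi i\eta_j\widehat w(\eta)$. Taking $f=g=v_j$ in \eqref{eq:parseval} and summing over $j$ gives \eqref{eq:second}, with $B=A(2\pi)^{-2}\int|v|^2d\mu$.

Now fix $j$. Since $d\ge2$, we may choose $k\ne j$. Put $u=x_kw$. As distributions,
\[
x_kv_j\,\mu=\partial_ju,\qquad x_kv_k\,\mu=\partial_ku-w .
\]
The functions $x_kv_j$ and $x_kv_k$ belong to $L^2(\mu)$, because $\mu$ has compact support. Apply \eqref{eq:parseval} to the pairs $(f,g)=(x_kv_j,v_k)$ and $(f,g)=(x_kv_k,v_j)$. In both cases the right-hand side is $A\int x_kv_jv_k\,d\mu$. Hence
\[
\sum_{\eta\in\La-\xi}2\pi i\eta_j\widehat u(\eta)\,\overline{2\pi i\eta_k\widehat w(\eta)}
=\sum_{\eta\in\La-\xi}\bigl(2\pi i\eta_k\widehat u(\eta)-\widehat w(\eta)\bigr)\,\overline{2\pi i\eta_j\widehat w(\eta)} .
\]
Both series converge absolutely. When we subtract them, the terms containing $\widehat u$ cancel, and we are left with $\sum_{\eta\in\La-\xi}\eta_j|\widehat w(\eta)|^2=0$.
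\end{proof}

\subsection{The spectrum has no large holes}
We evaluate \eqref{eq:balance} next to a point of $\La$ on the boundary of a hole. All nearby terms then have the same sign, so only distant terms can cancel the contribution of that point. Those are controlled by \eqref{eq:second}.

\begin{proof}[Proof of Theorem \ref{thm:keller}]
Only the last assertion remains to be proved. The function $\widehat w$ is real-analytic and not identically zero, so it is nonzero on a dense set. By compactness of the unit sphere, there is $c_0>0$ such that for every unit vector $\theta$ some $\eta\in\R^d$ satisfies
\begin{equation}\label{eq:eta}
|\eta|\le1,\qquad \eta\cdot\theta>\tfrac12,\qquad|\widehat w(\eta)|^2\ge c_0 .
\end{equation}

Let $z\in\R^d$ be at distance $R>1$ from $\La$. The identities \eqref{eq:balance} and \eqref{eq:second} are unaffected by a translation of $\La$. We may therefore assume that $0$ is a point of $\La$ nearest to $z$, and write $z=-R\theta$. Every $\la\in\La$ satisfies $|\la+R\theta|\ge R$, that is, $\la\cdot\theta\ge-|\la|^2/(2R)$. With $\eta$ as in \eqref{eq:eta}, it follows that
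\[
(\la+\eta)\cdot\theta\ge0\qquad\text{for all }\la\in\La\text{ with }|\la|\le\sqrt R .
\]
Take the scalar product of \eqref{eq:balance}, at $\xi=-\eta$, with $\theta$. The term $\la=0$ is at least $c_0/2$, and the terms with $|\la|>\sqrt R$ have $|\la+\eta|>\sqrt R-1$. Thus
\[
\frac{c_0}2\le\sum_{|\la|>\sqrt R}|\la+\eta|\,|\widehat w(\la+\eta)|^2\le\frac{B}{\sqrt R-1}.
\]
We conclude that $R\le R_0:=(1+2B/c_0)^2$.
\end{proof}

\section{Non-spectrality of closed hypersurfaces}\label{S3}

The density argument that we now need is standard; compare \cite{HLL}.

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Let $E(\La)$ be a tight frame. By Theorem \ref{thm:keller}, the closed balls of radius $R_0$ centered at the points of $\La$ cover $\R^d$. Integrating \eqref{eq:tiling} over $|\xi|\le R_0$ gives
\[
\int_{\R^d}|\widehat\mu|^2\le\int_{|\xi|\le R_0}\sum_{\la\in\La}|\widehat\mu(\la-\xi)|^2\,d\xi<\infty .
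\]
By Plancherel's theorem, $\mu$ has a density in $L^2(\R^d)$.
\end{proof}

We use the following fact \cite[Proposition 3.62]{AFP}. If $\Omega\subset\R^d$ is open and $\mathcal H^{d-1}(\partial\Omega)<\infty$, then $\nabla\one_\Omega$ is a finite measure and $|\nabla\one_\Omega|\le\mathcal H^{d-1}|_{\partial\Omega}$. For polytopes and Lipschitz domains this is the divergence theorem.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Since $d\ge2$ and $\Sigma$ is compact, $\R^d\setminus\Sigma$ has only one unbounded component. Hence it also has a bounded component $\Omega$, which is open and satisfies $\partial\Omega\subset\Sigma$. Therefore $\nabla\one_\Omega=v\,\sigma_\Sigma$ with $|v|\le1$. For $\mu=\rho\,\sigma_\Sigma$ we get
\[
\nabla\one_\Omega=\frac v\rho\,\mu,\qquad\int\Bigl|\frac v\rho\Bigr|^2d\mu\le\int\frac1\rho\,d\sigma_\Sigma<\infty .
\]
So $\mu$ encloses $\one_\Omega$, and in particular $\mu\neq0$. But $\mu$ is carried by a Lebesgue null set. By Theorem \ref{thm:ac}, it has no tight frame of exponentials.
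\end{proof}

\section{Finite families of full and partial exponentials}\label{S4}

In Sections \ref{S4}--\ref{S6}, $X$ is as in \eqref{eq:X} and $m\ge2$. This section is devoted to the following statement.

\begin{proposition}\label{prop:gadget}
Suppose that the arrangement is paired. For every $c$ and every $\vep>0$ there is a finite, linearly independent family $\mathcal F\subset L^2(X)$ of full and partial exponentials such that
\begin{enumerate}
\item $\one_{Y_c}$ lies in the span of $\mathcal F$;
\item in the expansion of $\one_{Y_c}$, the coefficients of the partial exponentials have $\ell^2$ norm at most $\vep$.
\end{enumerate}
\end{proposition}

The difficulty is to combine small coefficients with linear independence. For a trigonometric polynomial $q$ with arbitrary real frequencies, we write $|q|_2$ for the $\ell^2$ norm of its coefficients. Vanishing on a multiset is always understood with multiplicities.

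\subsection{Two lemmas in one variable}
Let $k\ge2$, and let $Z_1,\dots,Z_r$ be multisets of $k$ real numbers each.

\begin{lemma}\label{lem:one}
There are a set $N$ of $k$ nonzero integers and a number $\alpha_0>0$ such that the following hold for $0<\alpha<\alpha_0$ and $1\le j\le r$.
\begin{enumerate}
\item A trigonometric polynomial with frequencies in $\omega+\alpha\Z$ vanishes on $Z_j$ if and only if it equals $\widetilde q(t)\prod_{z\in Z_j}(\e(\alpha t)-\e(\alpha z))$, where $\widetilde q$ has frequencies in $\omega+\alpha\Z$.
\item The trigonometric polynomials with frequencies in $\alpha(N\cup\{0\})$ that vanish on $Z_j$ are the scalar multiples of a single polynomial $1-s$. Here $s$ has frequencies in $\alpha N$, and $|s|_2^2\le2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\alpha>0$, the map $t\mapsto\e(\alpha t)$ has nonzero derivative and takes different values at different points of $Z_j$. So (1) is division of Laurent polynomials in the variable $\zeta=\e(\alpha t)$.

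The Laurent polynomial $a_0-\sum_{n\in N}a_n\zeta^n$ vanishes on the multiset $\e(\alpha Z_j)$ exactly when its $k$ successive divided differences there vanish. This is a square linear system for $(a_n)_{n\in N}$, whose coefficients depend continuously on $\alpha\ge0$. At $\alpha=0$ it is equivalent to
\[
\sum_{n\in N}a_n=a_0,\qquad\sum_{n\in N}a_nn^p=0\quad(1\le p<k).
\]
This Vandermonde system has the unique solution $a_n=a_0\prod_{n'\in N\setminus\{n\}}n'/(n'-n)$. Take $a_0=1$ and $N=\{-1,1\}\cup\{K,2K,\dots,(k-2)K\}$. As $K\to\infty$, the coefficients $a_{\pm1}$ tend to $1/2$ and the others tend to $0$. Fix an integer $K\ge2$ for which $\sum_{n\in N}|a_n|^2<2/3$. Then (2) holds for small $\alpha$ by continuity.
\end{proof}

We iterate this gain. Let $\alpha_1,\dots,\alpha_L\in(0,\alpha_0)$ be rationally independent, and put
\[
G_0=\{0\},\qquad G_l=G_{l-1}+\alpha_lN\quad(1\le l\le L).
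\]
A \emph{progression of level $l$} is a set $P=\omega+\alpha_l\Z$ with $\omega\in G_{l-1}$. Let $\mathcal I_j(P)$ be the space of trigonometric polynomials with frequencies in $P$ that vanish on $Z_j$. Let $\mathcal I_j=\sum_P\mathcal I_j(P)$, where the sum is over the finitely many progressions of levels $1,\dots,L$.

\begin{lemma}\label{lem:tree}
The elements of $\mathcal I_j$ with frequencies in $G_L\cup\{0\}$ are the scalar multiples of a single polynomial $1-S_j$. Here $S_j$ has frequencies in $G_L$, and $|S_j|_2^2\le(2/3)^L$.
\end{lemma}

\begin{proof}
Let $s_l$ be given by Lemma \ref{lem:one}(2) for $\alpha_l$ and $Z_j$, and put $S_j=s_1\cdots s_L$. By rational independence, $0\notin G_L$ and $|S_j|_2=\prod_l|s_l|_2$. Also
\[
1-S_j=\sum_{l=1}^Ls_1\cdots s_{l-1}(1-s_l)\in\mathcal I_j .
\]
It remains to show that if $q=\sum_Pq_P$, with $q_P\in\mathcal I_j(P)$, has frequencies in $G_L$, then $q=0$.

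Otherwise, choose $P=\omega+\alpha_l\Z$ of least level with $q_P\ne0$. By Lemma \ref{lem:one}(2), $q_P$ has a frequency $\omega+n\alpha_l$ with $n\notin N$. This frequency lies in no other progression of level $l$. It lies neither in a progression of higher level nor in $G_L$, because in those sets the coefficient of $\alpha_l$ belongs to $N$. It is therefore a frequency of $q$ outside $G_L$, which is a contradiction.
\end{proof}

\subsection{Construction of the family}
We shall use that a trigonometric polynomial which vanishes on a subset of positive measure of a hyperplane vanishes on the whole hyperplane.

\begin{proof}[Proof of Proposition \ref{prop:gadget}]
Choose orthonormal coordinates $x=(x',x_d)$ in which $n_c=(0,\dots,0,1)$. The hyperplanes of $\mathcal A_c$ are $H_j=\{x_d=h_j\}$, $1\le j\le r$. We call the other hyperplanes of the arrangement \emph{transversal}. They can be listed as
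\[
\{u_a\cdot x'=\ell(x_d)\},\qquad 1\le a\le p,\quad\ell\in\mathcal L_a,
\]
where $u_1,\dots,u_p\in\R^{d-1}$ are pairwise non-parallel unit vectors and each $\mathcal L_a$ is a finite set of affine functions. Since the arrangement is paired, $\#\mathcal L_a\ge2$.

For each $a$, apply the two lemmas to the multisets $Z_{a,j}=\{\ell(h_j):\ell\in\mathcal L_a\}$, using the same $L$. We mark the resulting objects with an additional index $a$. Choose the numbers $\alpha_{a,l}$ rationally independent and such that, for integers $n_{b,l}$ and every $a$,
\begin{equation}\label{eq:generic}
\sum_{b,l}n_{b,l}\,\alpha_{b,l}u_b\in\R u_a\quad\Longrightarrow\quad n_{b,l}=0\ \text{ whenever }b\ne a .
\end{equation}
This is possible because only countably many proper linear subspaces of parameters are excluded. The vectors $\alpha_{a,l}u_a$ are then rationally independent. So, for polynomials $q_a$ with frequencies in $\sum_l\alpha_{a,l}\Z$, we may identify the tensor $q_1\otimes\dots\otimes q_p$ with the function $\prod_aq_a(u_a\cdot x')$.

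Let $\mathbf P=(P_1,\dots,P_p)$ consist of one progression for each $a$. Let $\mathcal N(\mathbf P)$ be the space of trigonometric polynomials on $\R^d$ that have frequencies in $(\sum_aP_au_a)\times\R$ and vanish on all transversal hyperplanes.

\medskip
\noindent\textbf{Claim.} \emph{For every $j$, we have $\{f(\cdot,h_j):f\in\mathcal N(\mathbf P)\}=\bigotimes_a\mathcal I_{a,j}(P_a)$.}
\medskip

Let $f\in\mathcal N(\mathbf P)$, and fix $a$. The function $f$ vanishes on the distinct hyperplanes indexed by $\mathcal L_a$. Hence it is the product of $\prod_{\ell\in\mathcal L_a}(u_a\cdot x'-\ell(x_d))$ and a real-analytic function. Consequently, $t\mapsto f(y+tu_a,h_j)$ vanishes on $Z_{a,j}$ for every $y\perp u_a$. Write
\[
f(x',h_j)=\sum_\nu\e(\nu\cdot x')\,q_\nu(u_a\cdot x'),
\]
where $\nu\in\sum_{b\ne a}P_bu_b$ and $q_\nu$ has frequencies in $P_a$. By \eqref{eq:generic}, different $\nu$ give different characters of $u_a^\perp$. So each $q_\nu$ vanishes on $Z_{a,j}$, that is, $q_\nu\in\mathcal I_{a,j}(P_a)$. As this holds for every $a$, the function $f(\cdot,h_j)$ lies in the tensor product.

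Conversely, let $q_a\in\mathcal I_{a,j}(P_a)$, and let $\alpha$ be the step of $P_a$. Factor $q_a$ as in Lemma \ref{lem:one}(1). The polynomial
\[
\widetilde q_a(u_a\cdot x')\prod_{\ell\in\mathcal L_a}\bigl(\e(\alpha u_a\cdot x')-\e(\alpha\ell(x_d))\bigr)
\]
equals $q_a(u_a\cdot x')$ on $H_j$ and vanishes on the hyperplanes indexed by $\mathcal L_a$. The product of these polynomials over $a$ belongs to $\mathcal N(\mathbf P)$. This proves the claim.

\medskip
Now put
\[
\Psi_j(x')=1-\prod_a\bigl(1-S_{a,j}(u_a\cdot x')\bigr),\qquad
G=\Bigl(\sum_a(G_{a,L}\cup\{0\})u_a\Bigr)\setminus\{0\}.
\]
Then $\Psi_j$ has frequencies in $G$, and
\begin{equation}\label{eq:Psi}
|\Psi_j|_2^2\le\bigl(1+(2/3)^L\bigr)^p-1 .
\end{equation}
By Lemma \ref{lem:tree} and the claim, $1-\Psi_j=\sum_{\mathbf P}f_{j,\mathbf P}(\cdot,h_j)$ with $f_{j,\mathbf P}\in\mathcal N(\mathbf P)$.

We are free to multiply $f_{j,\mathbf P}$ by any trigonometric polynomial in $x_d$ that equals $1$ at $h_j$. We first do this to make $f_{j,\mathbf P}$ vanish on $H_{j'}$ for all $j'\ne j$. We then multiply by $\e(\beta_{j,\mathbf P}(x_d-h_j))$, which translates the set $C_{j,\mathbf P}$ of its frequencies along $n_c$. For generic $\beta_{j,\mathbf P}$ we obtain
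\begin{equation}\label{eq:separate}
\la-\la'\notin\bigcup_{b\ne c}\R n_b\qquad\text{if }\la\in C_{j,\mathbf P},\ \la'\in C_{j',\mathbf P'},\ (j,\mathbf P)\ne(j',\mathbf P').
\end{equation}

Let $\mathcal E\subset L^2(X)$ be spanned by the full exponentials with frequencies in $\bigcup C_{j,\mathbf P}$. Let $\mathcal V$ consist of the functions that vanish outside $Y_c$ and agree on each $Y_c\cap H_j$ with a trigonometric polynomial in $x'$ with frequencies in $G$. Then
\begin{equation}\label{eq:decomp}
\one_{Y_c}=\sum_{j,\mathbf P}f_{j,\mathbf P}+\sum_j\Psi_j\one_{Y_c\cap H_j}\in\mathcal E+\mathcal V .
\end{equation}

We check that $\mathcal E\cap\mathcal V=\{0\}$. Suppose that $g=\sum g_{j,\mathbf P}$ belongs to $\mathcal V$, where $g_{j,\mathbf P}$ has frequencies in $C_{j,\mathbf P}$. Then $g$ vanishes on every transversal hyperplane. By \eqref{eq:separate}, so does each $g_{j,\mathbf P}$, and thus $g_{j,\mathbf P}\in\mathcal N(\mathbf P)$. The claim shows that $g(\cdot,h_{j'})\in\bigotimes_a\mathcal I_{a,j'}$ for every $j'$. This function also has its frequencies in $G$. For subspaces $U_a,U_a'$ one has $(\bigotimes U_a)\cap(\bigotimes U_a')=\bigotimes(U_a\cap U_a')$, so Lemma \ref{lem:tree} shows that $g(\cdot,h_{j'})$ is a multiple of $1-\Psi_{j'}$. Its constant term is zero, and hence it vanishes. Thus $g=0$ in $L^2(X)$.

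Finally, fix $\beta$, independently of $L$, such that the numbers $\e(\beta h_j)$ are distinct. The partial exponentials
\[
e_{(\omega,n\beta)}\one_{Y_c},\qquad\omega\in G,\quad0\le n<r,
\]
form a basis of $\mathcal V$. Let $\mathcal F$ consist of these functions together with a basis of $\mathcal E$ made of full exponentials. This family is linearly independent. In \eqref{eq:decomp}, the coefficients of the partial exponentials have norm at most $C(\sum_j|\Psi_j|_2^2)^{1/2}$, where $C$ is the norm of the inverse of the Vandermonde matrix $(\e(n\beta h_j))_{j,n}$. By \eqref{eq:Psi}, this is at most $\vep$ when $L$ is large.
\end{proof}

\section{Insertion of finite families into a Riesz basis}\label{S5}

Assume now that every $L^2(Y_c)$ has a Riesz basis $\{\varphi_i=e_{\gamma_i}\one_{Y_c}\}_{i\in I_c}$. Let $I$ be the disjoint union of the sets $I_c$. The operator
\[
U:\ell^2(I)\to L^2(X),\qquad Ua=\sum_{i\in I}a_i\varphi_i,
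\]
is invertible, and $T=U^{-1}$ maps $L^2(Y_c)$ onto $\ell^2(I_c)$. We write $Q_D$ for the coordinate projection onto $D\subset I$, and $\pi_c$ for the orthogonal projection of $\R^d$ onto $n_c^\perp$. For $\omega\in n_c^\perp$ and $\xi\in\R^d$, set
\[
I_c(\omega,R)=\{i\in I_c:|\pi_c\gamma_i-\omega|\le R\},\qquad I(\xi,R)=\bigcup_cI_c(\pi_c\xi,R).
\]

We first show that a modulated finite-dimensional space can take the place of finitely many basis elements, at a cost that does not depend on the modulation.

\begin{lemma}\label{lem:exchange}
For every compact set $\mathcal K\subset L^2(X)$ there are $R,\kappa>0$ with the following property. Let $E$ be a finite-dimensional subspace whose unit sphere lies in $\mathcal K$, and let $\xi\in\R^d$. Then there is $D\subset I(\xi,R)$ such that $\#D=\dim E$ and
\[
\|Q_DT(e_\xi f)\|\ge\kappa\|f\|,\qquad f\in E .
\]
\end{lemma}

\begin{proof}
For $f\in L^2(X)$ and $H=\{x\cdot n_c=h\}\in\mathcal A_c$, let $f_H(y)=f(y+hn_c)$, extended by zero to all of $n_c^\perp$. For $i\in I_c$ we have
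\[
|\ip{e_\xi f}{\varphi_i}|\le\sum_{H\in\mathcal A_c}|\widehat{f_H}(\pi_c\gamma_i-\pi_c\xi)|,
\]
with equality if $f$ is supported on a single $H\in\mathcal A_c$. Take $f=\one_{Y_c\cap H}$ and use $\sum_i|\ip{e_\xi f}{\varphi_i}|^2\le\|U\|^2\|f\|^2$. We see that every ball of a fixed small radius contains a bounded number of the points $\pi_c\gamma_i$, counted with multiplicity. Hence $N_R:=\sup_\xi\#I(\xi,R)$ is finite for every $R$.

For general $f$, the function $f_H\in L^2$ has bounded support. The Plancherel--P\'olya inequality says that $\sum_\Delta\sup_\Delta|\widehat{f_H}|^2<\infty$, where $\Delta$ runs over a grid of unit cubes. Therefore
\[
\tau_R(f):=\sup_\xi\Bigl(\sum_{i\notin I(\xi,R)}|\ip{e_\xi f}{\varphi_i}|^2\Bigr)^{1/2}\longrightarrow0\qquad(R\to\infty).
\]
Each $\tau_R$ is a seminorm with $\tau_R(f)\le\|U\|\|f\|$, so the convergence is uniform on $\mathcal K$. Fix $R$ such that $\tau_R\le1/(2\|T\|)$ on $\mathcal K$.

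Let $f\in E$ be a unit vector, and let $a=T(e_\xi f)$. Then
\[
1=\sum_ia_i\ip{\varphi_i}{e_\xi f}\le\|U\|\,\|Q_{I(\xi,R)}a\|+\tfrac12 .
\]
So the map $f\mapsto Q_{I(\xi,R)}T(e_\xi f)$ is bounded below on $E$ by $1/(2\|U\|)$. In its matrix, choose a set $D$ of $\dim E$ rows whose determinant has the largest modulus. By Cramer's rule, every row is a combination of those in $D$ with coefficients of modulus at most $1$. Hence $\|Q_{I(\xi,R)}a\|\le N_R\|Q_Da\|$, and we may take $\kappa=1/(2\|U\|N_R)$.
\end{proof}

A gliding hump argument allows infinitely many exchanges at once. Fix $\mathcal K,R,\kappa$ as above, and finite-dimensional spaces $E_1,\dots,E_m$ with unit spheres in $\mathcal K$. Let $F_c$ be the span of the functions $f\one_{Y_c\cap H}$, where $f\in E_1+\dots+E_m$ and $H\in\mathcal A_c$. Then $F_c$ is finite-dimensional, and
\begin{equation}\label{eq:classwise}
e_\xi f\one_{Y_c}\in e_{\pi_c\xi}F_c\qquad\text{for }f\in E_1+\dots+E_m,\ \xi\in\R^d .
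\end{equation}
For $\omega,\omega'\in n_c^\perp$, let $\delta_c(\omega,\omega')$ be the sum of the following quantities:
\begin{itemize}
\item the cardinality of $I_c(\omega,R)\cap I_c(\omega',R)$;
\item the norm of $Q_{I_c(\omega,R)}T$ on $e_{\omega'}F_c$;
\item the norm of $Q_{I_c(\omega',R)}T$ on $e_{\omega}F_c$;
\item the maximum of $|\ip fg|$ over unit vectors $f\in e_\omega F_c$ and $g\in e_{\omega'}F_c$.
\end{itemize}
As $|\omega'|\to\infty$, the set $I_c(\omega',R)$ eventually misses any given finite set. Also, $e_{\omega'}f\to0$ weakly for $f\in F_c$, by the Riemann--Lebesgue lemma. Hence
\begin{equation}\label{eq:decay}
\delta_c(\omega,\omega')=\delta_c(\omega',\omega)\longrightarrow0\qquad\text{as }|\omega'|\to\infty,\text{ for each fixed }\omega .
\end{equation}

\begin{proposition}\label{prop:insert}
Let $\xi_k\in\R^d$ and $c_k\in\{1,\dots,m\}$, $k\ge1$, and suppose that
\begin{equation}\label{eq:sparse}
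\sum_{c=1}^m\sum_{j\ne k}\delta_c(\pi_c\xi_j,\pi_c\xi_k)\le\tfrac12\min(1,\kappa).
\end{equation}
Let $D_k$ be given by Lemma \ref{lem:exchange} for $E_{c_k}$ and $\xi_k$, and put $D=\bigcup_kD_k$. Then
\[
W\bigl(a,(f_k)\bigr)=\sum_{i\notin D}a_i\varphi_i+\sum_ke_{\xi_k}f_k
\]
is an isomorphism of the Hilbert sum $\ell^2(I\setminus D)\oplus\bigoplus_kE_{c_k}$ onto $L^2(X)$. Moreover, $\|W\|,\|W^{-1}\|\le M$, where $M$ depends only on $U$ and $\kappa$.
\end{proposition}

\begin{proof}
By \eqref{eq:sparse}, the sets $D_k$ are disjoint. By \eqref{eq:classwise} and \eqref{eq:sparse}, the operator $V:(f_k)\mapsto\sum_ke_{\xi_k}f_k$ satisfies $\|V\|^2\le3/2$.

Regard $Q_DTV$ as a block matrix from $\bigoplus_kE_{c_k}$ to $\bigoplus_k\ell^2(D_k)$. Its diagonal blocks are square, and their inverses have norm at most $1/\kappa$. For $j\ne k$, the block $(j,k)$ has norm at most $\sum_c\delta_c(\pi_c\xi_j,\pi_c\xi_k)$, so the off-diagonal part has norm at most $\kappa/2$. Hence $Q_DTV$ has an inverse of norm at most $2/\kappa$. The assertion now follows from
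\[
TW=\begin{pmatrix}\mathrm{Id}&Q_{I\setminus D}TV\\0&Q_DTV\end{pmatrix}.\qedhere
\]
\end{proof}

\section{Reduction to parallel pieces}\label{S6}

We now combine the two preceding sections.

\begin{proof}[Proof of Theorem \ref{thm:glue}]
There is nothing to prove if $m=1$, so let $m\ge2$.

\medskip
\noindent\emph{Step 1: the finite families.}
For each $c$ we choose a finite linearly independent family $\mathcal F_c$ of full and partial exponentials, with span $E_c$. We also choose $g_c\in E_c$ and a bounded function $\psi_c$ on $X$ such that $\one_{Y_c}=(1+\psi_c)g_c$. Let $M$ be the constant of Proposition \ref{prop:insert}. Let $K\ge1$ be such that the coefficients of any $f\in E_c$ with respect to $\mathcal F_c$ have norm at most $K\|f\|$. We require that
\begin{enumerate}
\item[(a)] in the expansion of $g_c$, the coefficients of the partial exponentials have norm at most $(2(m-1))^{-1/2}$;
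\item[(b)] $KM^2\sum_c\|\psi_c\|_\infty\|g_c\|\le1/10$.
\end{enumerate}

If the arrangement is paired, Proposition \ref{prop:gadget} provides such families with $g_c=\one_{Y_c}$ and $\psi_c=0$. In this case $\mathcal K$ is the union of the unit spheres of the $E_c$.

If $m=2$, fix unit vectors $u_c\perp n_c$. For small $\vep>0$, take
\[
\mathcal F_c=\{e_{\vep u_c}\one_{Y_c},\,e_{-\vep u_c}\one_{Y_c}\},\qquad
g_c=\cos(2\pi\vep u_c\cdot x)\one_{Y_c},
\]
and $\psi_c=1/\cos(2\pi\vep u_c\cdot x)-1$. The coefficients of $g_c$ are $(1/2,1/2)$, so (a) holds. The space $E_c$ also has the basis
\[
g_c,\qquad(2\pi\vep)^{-1}\sin(2\pi\vep u_c\cdot x)\one_{Y_c}.
\]
As $\vep\to0$, this basis tends to the linearly independent pair $\one_{Y_c}$, $(u_c\cdot x)\one_{Y_c}$. So for all small $\vep$ the unit spheres of the $E_c$ lie in one compact set $\mathcal K$, and we may take $K=O(1/\vep)$. In particular, $M$ does not depend on $\vep$. Since $\|\psi_c\|_\infty=O(\vep^2)$, condition (b) holds for small $\vep$.

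\medskip
\noindent\emph{Step 2: the choice of frequencies.}
We start from the family $\{\varphi_i\}_{i\in I}$, with $I$ enumerated, and modify it in stages. At stage $n$ we \emph{treat} one partial exponential $\chi_n$ of the current family. At odd stages, $\chi_n$ is the first $\varphi_i$ that has been neither treated nor deleted. At even stages, it is the earliest inserted partial exponential that has not been treated; if there is none, we proceed as at odd stages.

Write $\chi_n=e_\gamma\one_{Y_{c(n)}}$, and put
\[
\la_n=\gamma+t\,n_{c(n)},\qquad\xi_{n,c}=\la_n+t_c\,n_c\quad(c\ne c(n)),
\]
with real numbers $t,t_c$ to be chosen. For each $c\ne c(n)$, we insert the family $e_{\xi_{n,c}}\mathcal F_c$. We delete the $\varphi_i$ indexed by the set that Lemma \ref{lem:exchange} gives for $E_c$ and $\xi_{n,c}$. Define $r_n$ by
\begin{equation}\label{eq:replace}
e_{\la_n}=\chi_n+\sum_{c\ne c(n)}e_{\xi_{n,c}}\one_{Y_c}+r_n\qquad\text{in }L^2(X).
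\end{equation}

The function $x\cdot n_c$ takes finitely many values on $Y_c$. By Dirichlet's approximation theorem, there are arbitrarily large $s$ for which $e_{sn_c}$ is uniformly as close to $1$ on $Y_c$ as we wish. So each of $t,t_c$ may be chosen from an unbounded set in such a way that
\begin{equation}\label{eq:rn}
\|r_n\|\le2^{-n}/(10KM).
\end{equation}

We choose $t$ first, and then the $t_c$ one after another. The choice of $t$ determines the points $\pi_c\xi_{n,c}=\pi_c\la_n$ for $c\ne c(n)$. The choice of $t_c$ determines the points $\pi_b\xi_{n,c}$ for $b\ne c$. Thus every choice creates at most one new point in each space $n_b^\perp$. These new points tend to infinity with the number being chosen, because the normals are pairwise non-parallel.

By \eqref{eq:decay}, we can therefore arrange that the $j$th choice of the whole construction adds at most $2^{-j-1}\min(1,\kappa)$ to the sum in \eqref{eq:sparse}. We can also arrange that, for each new point $\omega\in n_b^\perp$, the set $I_b(\omega,R)$ contains no index of a $\varphi_i$ among $\chi_1,\dots,\chi_n$. Then a treated element is never deleted.

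\medskip
\noindent\emph{Step 3: the replacement.}
Let $\mathcal B$ consist of all inserted functions and all $\varphi_i$ that are never deleted. By Proposition \ref{prop:insert}, $\mathcal B$ is a Riesz basis of $L^2(X)$, and its coefficient map has norm at most $KM$. By construction, its partial exponentials are exactly $\chi_1,\chi_2,\dots$. Let $\Phi f\in\ell^2$ be the sequence of coefficients of $f$ on these elements.

For a finitely supported sequence $a$, put $Ja=\sum_na_n(e_{\la_n}-\chi_n)$. By \eqref{eq:replace},
\[
Ja=\sum_cJ_ca+\sum_c\psi_cJ_ca+\sum_na_nr_n,\qquad\text{where }J_ca=\sum_{n:\,c(n)\ne c}a_ne_{\xi_{n,c}}g_c .
\]
Proposition \ref{prop:insert} gives $\|J_c\|\le M\|g_c\|$. Together with \eqref{eq:rn}, this shows that $J$ extends to a bounded operator from $\ell^2$ to $L^2(X)$.

The expansion of $e_{\xi_{n,c}}g_c$ in $\mathcal B$ involves only the block $e_{\xi_{n,c}}\mathcal F_c$, and has the same coefficients as the expansion of $g_c$ in $\mathcal F_c$. Each $n$ has $m-1$ blocks, and different blocks are disjoint. Hence (a) gives $\|\Phi\sum_cJ_c\|\le1/\sqrt2$. Using (b) and \eqref{eq:rn} for the other two terms, we obtain
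\[
\|\Phi J\|\le\frac1{\sqrt2}+\frac1{10}+\frac1{10}<1 .
\]

Consider the operator that fixes the full exponentials of $\mathcal B$ and sends $\chi_n$ to $e_{\la_n}$. It is bounded. In the coordinates of $\mathcal B$, with the full exponentials listed first, its matrix is
\[
\begin{pmatrix}\mathrm{Id}&*\\0&\mathrm{Id}+\Phi J\end{pmatrix},
\]
so it is invertible. The image of $\mathcal B$ is therefore a Riesz basis, and it consists of full exponentials.
\end{proof}

\section{Riesz bases for unions of segments and boundaries of zonotopes}\label{S7}

We use two known results. Kozma and Nitzan \cite{KN} proved that every finite union of bounded intervals in $\R$ has a Riesz basis of exponentials. Debernardi and Lev \cite{DL} proved the same for every centrally symmetric convex polytope whose faces of all dimensions are centrally symmetric, that is, for every zonotope.

\begin{proof}[Proof of Theorem \ref{thm:segments}]
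First let $d=2$. Group the segments by direction into sets $Y_1,\dots,Y_m$. In suitable orthonormal coordinates, $Y_c$ lies on finitely many horizontal lines. For large $s$, the linear map $x\mapsto x_1+sx_2$ is injective on $Y_c$ and preserves length there. Its image is a finite union of intervals. Composition with a linear map takes exponentials to exponentials, so $L^2(Y_c)$ has a Riesz basis of exponentials by \cite{KN}. If $m\ge3$, the arrangement is paired, since any two of the normals span $\R^2$. Hence Theorem \ref{thm:glue} applies for every $m$.

For $d\ge3$, a generic linear map $\R^d\to\R^2$ sends the distinct lines containing the segments onto distinct lines. It is injective on the union of the segments outside a finite set, and it multiplies length on each line by a positive constant. Composition with it is thus an isomorphism of the corresponding $L^2$ spaces, and the planar case gives the result.
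\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zonotope}]
Each $Y_c$ is a pair of opposite facets $F\cup(F+a)$, where $F$ is a $(d-1)$-dimensional zonotope and $a\cdot n_c\ne0$. Every $\mathcal A_c$ has two elements, so the arrangement is paired.

By \cite{DL}, $L^2(F)$ has a Riesz basis $E(\Gamma)$ with $\Gamma\subset n_c^\perp$. For $\gamma\in\Gamma$, choose $\gamma^\pm\in\gamma+\R n_c$ with $\gamma^+\cdot a=0$ and $\gamma^-\cdot a=1/2$. Identify $L^2(Y_c)$ with $L^2(F)\oplus L^2(F)$ by means of the translation by $a$. Then $e_{\gamma^\pm}$ becomes a unimodular multiple of $(e_\gamma,\pm e_\gamma)$, and these vectors form a Riesz basis. The conclusion follows from Theorem \ref{thm:glue}.
\end{proof}

\noindent\textbf{Disclosure of AI use.} The text and the proofs of this paper were produced by an AI system. They have not been refereed.

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

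\bibitem{CFKL} T. Chen, S. Fan, M. N. Kolountzakis and C.-K. Lai, Weak tiling by unions of non-overlapping unit cubes, arXiv:2609.34852, 2026.

\bibitem{DL} A. Debernardi and N. Lev, Riesz bases of exponentials for convex polytopes with symmetric faces, \emph{J. Eur. Math. Soc.} 24 (2022), 3017--3029.

\bibitem{Fug} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, \emph{J. Funct. Anal.} 16 (1974), 101--121.

\bibitem{HLL} X.-G. He, C.-K. Lai and K.-S. Lau, Exponential spectra in $L^2(\mu)$, \emph{Appl. Comput. Harmon. Anal.} 34 (2013), 327--338.

\bibitem{ILLW} A. Iosevich, C.-K. Lai, B. Liu and E. Wyman, Fourier frames for surface-carried measures, \emph{Int. Math. Res. Not.} (2022), 1644--1665.

\bibitem{JP} P. E. T. Jorgensen and S. Pedersen, Dense analytic subspaces in fractal $L^2$-spaces, \emph{J. Anal. Math.} 75 (1998), 185--228.

\bibitem{Kol} M. N. Kolountzakis, Packing, tiling, orthogonality and completeness, \emph{Bull. London Math. Soc.} 32 (2000), 589--599.

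\bibitem{KL} M. N. Kolountzakis and C.-K. Lai, Non-spectrality of some piecewise smooth curves and unions of line segments, preprint, 2025.

\bibitem{KW} M. N. Kolountzakis and S. Wu, Spectrality of a measure consisting of two line segments, preprint, 2025.

\bibitem{KN} G. Kozma and S. Nitzan, Combining Riesz bases, \emph{Invent. Math.} 199 (2015), 267--285.

\bibitem{LLP} C.-K. Lai, B. Liu and H. Prince, Spectral properties of some unions of linear spaces, \emph{J. Funct. Anal.} 280 (2021), 108985.

\bibitem{LS} C.-K. Lai and A. Sheynis, Riesz bases of exponentials for multi-tiling measures, \emph{Sampl. Theory Signal Process. Data Anal.} 21 (2023).

\bibitem{Lev} N. Lev, Fourier frames for singular measures and pure type phenomena, \emph{Proc. Amer. Math. Soc.} 146 (2018), 2883--2896.

\bibitem{LM} N. Lev and M. Matolcsi, The Fuglede conjecture for convex domains is true in all dimensions, \emph{Acta Math.} 228 (2022), 385--420.

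\bibitem{Tao} T. Tao, Fuglede's conjecture is false in 5 and higher dimensions, \emph{Math. Res. Lett.} 11 (2004), 251--258.

\bibitem{Wu} S. Wu, Spectrality of weighted measures on two line segments, arXiv:2609.27364, 2026.

\bibitem{Zhang} T. Zhang, Both directions of Fuglede's conjecture fail in dimension two, arXiv:2607.15632, 2026.

\end{thebibliography}

\end{document}
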